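\documentclass[reqno,11pt]{amsart}
\usepackage{esint,amssymb,amsmath}
\usepackage[left=1.2in, right=1.2in, bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Almost periods and stable regularity]{Almost periods and stable regularity\\ in multiscale homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Niu and Zhuge: if $A_\e(x)=A(x,x/\e_1,\cdots,x/\e_n)$ is a multiscale periodic coefficient matrix, then solutions of $-\dv(A_\e\na u_\e)=0$ are $C^\alpha$ for every $\alpha<1$, uniformly in $(\e_1,\cdots,\e_n)\in(0,1]^n$. By the pigeonhole principle, the almost periods of $A_\e$ are nearly dense at all but a bounded number of scales, and at such scales it is enough to compare the solution with its own translates. The proof uses no homogenized equation, corrector, Diophantine approximation or induction on $n$. A finer count of the exceptional scales also gives the uniform Lipschitz estimate, which was recently obtained by Niu, Wang, Xu and Zhuge with Littlewood--Paley methods. Both proofs extend to systems.
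\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This paper is concerned with the interior regularity of weak solutions of
\begin{equation}\label{eq.main}
-\dv(A_\e\na u_\e)=0\quad\text{in } B_1\subset\R^d,\qquad A_\e(x)=A(x,x/\e_1,\cdots,x/\e_n),
\end{equation}
where $A(x,y_1,\cdots,y_n)$ is periodic in each $y_i$ and $B_r=B_r(0)$. The goal is an estimate that does not depend on the scales $\e_i$ in any way.

For one periodic scale, uniform H\"older and Lipschitz estimates go back to Avellaneda and Lin \cite{AL87}. For several separated scales the equation homogenizes by reiteration \cite{BLP78,AB96}, and Niu, Shen and Xu \cite{NSX20} proved the Lipschitz estimate when the separation is strong enough. Without separation there may be no single homogenized equation. Niu and Zhuge \cite{NZ23} discovered that the $C^\alpha$ estimate nevertheless holds for all $\alpha<1$ with a constant independent of the $\e_i$. They called this property \emph{stable} regularity.

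We know of three approaches to it. The original proof \cite{NZ23} is an induction on $n$. It combines a compactness argument with a scale-reduction theorem for $H$-convergence, which in turn rests on reiterated homogenization of quasi-periodic operators. The second approach \cite{NZ24} gives $W^{1,p}$ estimates for all $p<\infty$. It is again an induction on $n$, now driven by Dirichlet's approximation theorem, convergence rates for locally periodic operators and a real-variable argument. Most recently, Niu, Wang, Xu and Zhuge \cite{NWXZ26} reached the Lipschitz estimate. They start from the $W^{1,p}$ estimate of \cite{NZ24} and analyze lifted correctors and flux correctors by two Littlewood--Paley decompositions. (The last two papers state their results without the slow variable.)

Each of these proofs approximates $u_\e$ by solutions of some effective equation. We show that this step can be dropped altogether.

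\subsection{Assumptions and main results}
Let $d\ge2$ and $n\ge1$. The assumptions on the real $d\times d$ matrix $A$ are those of \cite{NZ23}. For some $\Lambda,\gamma\in(0,1]$ and $L>0$, and for all values of the variables, we require the following.
\begin{itemize}
\item Ellipticity: for $\xi\in\R^d$,
\begin{equation}\label{ellipticity}
\Lambda|\xi|^2\le A(x,y_1,\cdots,y_n)\xi\cdot\xi\le\Lambda^{-1}|\xi|^2.
\end{equation}
\item Periodicity: for $z_1,\cdots,z_n\in\Z^d$,
\begin{equation}\label{periodicity}
A(x,y_1+z_1,\cdots,y_n+z_n)=A(x,y_1,\cdots,y_n).
\end{equation}
\item Smoothness:
\begin{equation}\label{smoothness}
|A(x,y_1,\cdots,y_n)-A(x',y_1',\cdots,y_n')|\le L\Big(|x-x'|+\sum_{i=1}^n|y_i-y_i'|\Big)^\gamma.
\end{equation}
\end{itemize}

Our main purpose is a simple proof of the following result, which is \cite[Theorem 1.1]{NZ23}.

\begin{theorem}\label{thm.holder}
Assume \eqref{ellipticity}--\eqref{smoothness}. Let $(\e_1,\cdots,\e_n)\in(0,1]^n$ be arbitrary and let $u_\e\in H^1(B_1)$ be a weak solution of \eqref{eq.main}. Then for every $\alpha\in(0,1)$,
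\begin{equation}\label{est.holder}
|u_\e(x)-u_\e(y)|\le C|x-y|^\alpha\norm{u_\e}_{L^2(B_1)}\qquad\text{for all } x,y\in B_{1/2},
\end{equation}
where $C$ depends only on $d,n,\Lambda,L,\gamma$ and $\alpha$.
\end{theorem}

With a little more work the same idea reaches the endpoint $\alpha=1$, which was posed as a question in \cite{NZ23} and first settled in \cite{NWXZ26}.

\begin{theorem}\label{thm.lip}
Under the assumptions of Theorem \ref{thm.holder},
\[
\norm{\na u_\e}_{L^\infty(B_{1/2})}\le C\norm{u_\e}_{L^2(B_1)},
\]
where $C$ depends only on $d,n,\Lambda,L$ and $\gamma$.
\end{theorem}

This contains the Lipschitz estimate for laminates in \cite[Theorem 1.2]{NZ23}, where $n=d$ and $A$ depends on $y_i$ only through its $i$th coordinate.

\subsection{Main ingredients of the proofs}
If $\tau$ is a period of the coefficients, then $u(\cdot+\tau)-u$ is again a solution. Its $L^2$ norm is $O(|\tau|)$, so by local boundedness it is $O(|\tau|)$ pointwise. This is a Lipschitz estimate along periods, and it survives, up to a small error, when $\tau$ is only an almost period. We call a scale $r$ \emph{good} if every point of $B_r$ is close, relative to $r$, to an almost period. At a good scale, the mean energy on $B_{\rho r}$ is at most a constant times the mean energy on $B_r$, and the constant does not depend on $\rho$.

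The main point is that only boundedly many scales are bad. Color each $y\in B_1$ according to the approximate position of $(y,y/\e_1,\cdots,y/\e_n)$ in $B_1\times(\R^d/\Z^d)^n$. The number of colors is independent of the $\e_i$, and two points of the same color differ by an almost period. A scale $r$ can be bad only if some color is present in $B_r$ but absent from a much smaller concentric ball. As the ball shrinks, each color disappears at most once. The bad scales therefore affect the constant in \eqref{est.holder} but not the exponent.

Several ingredients have a history. Taking differences along exact periods is an idea of Moser and Struwe \cite{MS92}, used for large-scale regularity in \cite{AKS20,Sh20}. Our good scales are defined by a localized form of Shen's modulus of almost periodicity \cite{Sh15}, and differences of translates were used to estimate almost-periodic correctors in \cite{AGK16}. Iterations that tolerate some bad scales are also familiar; see for instance \cite[Section 6]{ABK26}. That summable errors lead to Lipschitz bounds is the principle behind \cite{ASm16,ASh16}. Finally, Lemma \ref{lem.sum} below is a physical-space counterpart of the count of occupied dyadic frequency rings in \cite{NWXZ26}, and it is proved by the standard distinct-subset-sums argument of additive combinatorics. The contribution here is to count the bad scales by the size of the set of translates of $A_\e$, and to combine this count directly with differences of the solution.

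\subsection{Organization of the paper}
Section \ref{sec.good} counts the bad scales and Section \ref{sec.holder} proves Theorem \ref{thm.holder}. These two sections contain the whole proof of that theorem. Section \ref{sec.lip} proves Theorem \ref{thm.lip}, and Section \ref{sec.sys} extends both theorems to systems.

\section{Almost periods and good scales}\label{sec.good}

In this section we isolate the only property of $A_\e$ that will be used. For a continuous matrix field $a$ on $\R^d$, set
\[
\omega(\tau)=\sup_{x\in\R^d}|a(x+\tau)-a(x)|.
\]
Then $\omega(y-z)=\sup_x|a(x+y)-a(x+z)|$, and in particular $\omega(-\tau)=\omega(\tau)$.

\begin{definition}\label{def.adm}
Fix $\lambda\in(0,1]$ and a function $N:(0,1]\to\mathbb{N}$. We say that $a$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $a\xi\cdot\xi\ge\lambda|\xi|^2$ and $|a|\le\lambda^{-1}$ in $B_1$;
\item[(ii)] for each $\eta\in(0,1]$, the ball $B_1$ is the union of at most $N(\eta)$ sets $S_i$ such that $\omega(y-z)\le\eta$ whenever $y$ and $z$ lie in the same $S_i$.
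\end{itemize}
\end{definition}

If $a$ is admissible and $B_R(x_0)\subset B_1$, then $a(x_0+R\,\cdot)$ is admissible with the same $\lambda$ and $N$. Indeed, its modulus is $\omega(R\,\cdot)$ and $R\le1$. This justifies all the rescalings below.

\begin{lemma}\label{lem.adm}
Equation \eqref{eq.main} can be written as $-\dv(a\na u_\e)=0$ with $a$ admissible and
\begin{equation}\label{est.N}
N(\eta)\le C\eta^{-(n+1)d/\gamma}.
\end{equation}
Here $\lambda$, $N$ and $C$ depend only on $d,n,\Lambda,L$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $a=A_\e-J$, where $J$ is the antisymmetric part of $A(0,\cdots,0)$. Since $\dv(J\na u)=0$ for every $u\in H^1$, the equation is unchanged. By \eqref{ellipticity}--\eqref{smoothness} we have $|a|\le\Lambda^{-1}+L(1+n\sqrt d)$ in $B_1$, and (i) follows.

For (ii), cut $[-1,1]^{(n+1)d}$ into $\lceil2/\ell\rceil^{(n+1)d}$ cubes of side at most $\ell$. Group the points $y\in B_1$ according to the cube that contains $(y,\{y/\e_1\},\cdots,\{y/\e_n\})$, where $\{\cdot\}$ is the componentwise fractional part. If $y$ and $z$ are in the same group, then \eqref{periodicity} and \eqref{smoothness} give
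\[
|a(x+y)-a(x+z)|\le L\big((n+1)\sqrt d\,\ell\big)^\gamma\qquad\text{for all }x\in\R^d.
\]
Choose $\ell$ so that the right-hand side equals $\eta$.
\end{proof}

From now on $a$ is admissible.

\begin{definition}
A scale $r\in(0,1]$ is \emph{$\eta$-good} if for every $y\in B_r$ there is $z\in B_{\eta r}$ with $\omega(y-z)\le\eta$.
\end{definition}

\begin{lemma}\label{lem.count}
Let $0<\rho<1$. The scale $\rho^k$ is $\rho^d$-good for all but at most $dN(\rho^d)$ integers $k\ge0$.
\end{lemma}

\begin{proof}
Take the sets $S_i$ for $\eta=\rho^d$ and let $s_i=\dist(0,S_i)$. Discard every $k$ such that $\rho^{k+d}\le s_i<\rho^k$ for some $i$. Each $i$ discards at most $d$ values of $k$.

Suppose that $k$ is not discarded and $y\in B_{\rho^k}$, say $y\in S_i$. Then $s_i<\rho^k$, and hence $s_i<\rho^{k+d}$. So $S_i$ contains a point $z\in B_{\eta\rho^k}$, and $\omega(y-z)\le\eta$.
\end{proof}

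\section{Stable $C^\alpha$ estimate}\label{sec.holder}

In this section we prove Theorem \ref{thm.holder}. A \emph{solution in $B_R$}, with $R\le1$, means a weak solution in $H^1(B_R)$ of $-\dv(a\na u)=0$. We write
\[
\norm{f}_r=\Big(\fint_{B_r}|f|^2\Big)^{1/2},\qquad\text{so that}\qquad\norm{f}_r\le(R/r)^{d/2}\norm{f}_R\quad\text{for }r\le R.
\]
We use three classical inequalities, with constants depending only on $d$ and $\lambda$. Every solution $v$ in $B_R$ satisfies the Caccioppoli inequality
\begin{equation}\label{est.cacc}
\norm{\na v}_{R/2}\le CR^{-1}\norm{v-c}_R\qquad\text{for every constant }c.
\end{equation}
It also satisfies the local boundedness estimate $\sup_{B_{R/2}}|v|\le C\norm{v}_R$ of De Giorgi and Moser \cite[Theorem 8.17]{GT}, which we need only in the form
\begin{equation}\label{est.bdd}
\norm{v}_r\le C\norm{v}_R\qquad\text{for }0<r\le R.
\end{equation}
Finally, integration along segments gives, for any $u\in H^1(B_{2R})$ and $|y|,|y'|\le R$,
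\begin{equation}\label{est.shift}
\norm{u(\cdot+y)-u(\cdot+y')}_R\le C|y-y'|\,\norm{\na u}_{2R}.
\end{equation}

The first lemma says that a difference along an almost period is almost a solution.

\begin{lemma}\label{lem.diff}
Let $u$ be a solution in $B_{2R}$ and let $|\tau|\le R$. Then $u(\cdot+\tau)-u=v+h$ in $B_R$, where $v$ is a solution in $B_R$ and
\[
R^{-1}\norm{h}_R+\norm{\na h}_R\le C\omega(\tau)\norm{\na u}_{2R},\qquad
\norm{v}_R\le C\big(|\tau|+R\,\omega(\tau)\big)\norm{\na u}_{2R},
\]
with $C=C(d,\lambda)$.
\end{lemma}

\begin{proof}
The function $w=u(\cdot+\tau)-u$ satisfies
\[
-\dv(a\na w)=\dv f\quad\text{in }B_R,\qquad f=\big(a(\cdot+\tau)-a\big)\na u(\cdot+\tau),
\]
and $\norm{f}_R\le C\omega(\tau)\norm{\na u}_{2R}$. Let $h\in H_0^1(B_R)$ solve the same equation and put $v=w-h$. The energy and Poincar\'e inequalities give the bound for $h$. Together with \eqref{est.shift}, it gives the bound for $v$.
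\end{proof}

\begin{lemma}\label{lem.step}
There is $C_0=C_0(d,\lambda)$ with the following property. If $0<\rho\le1/10$, the scale $r$ is $\rho^d$-good, and $u$ is a solution in $B_r$, then
\[
\norm{\na u}_{\rho r}\le C_0\norm{\na u}_r.
\]
\end{lemma}

\begin{proof}
By rescaling and normalizing, assume $r=1$ and $\norm{\na u}_1=1$. Let $y\in B_{4\rho}$. Since the scale $1$ is $\rho^d$-good, there is $\tau$ with $|y-\tau|<\rho^d$ and $\omega(\tau)\le\rho^d$. Note that $|\tau|\le5\rho\le1/2$. Apply Lemma \ref{lem.diff} with $R=1/2$ and put $g=u(\cdot+y)-u(\cdot+\tau)$. In view of \eqref{est.shift},
\[
u(\cdot+y)-u=v+(h+g),\qquad\norm{v}_{1/2}\le C\rho,\qquad\norm{h+g}_{1/2}\le C\rho^d.
\]
We pass to $B_{2\rho}$, using \eqref{est.bdd} for the solution $v$ and the trivial bound for $h+g$. Since $d\ge2$,
\begin{equation}\label{est.key}
\norm{u(\cdot+y)-u}_{2\rho}\le C\norm{v}_{1/2}+C\rho^{-d/2}\norm{h+g}_{1/2}\le C\rho.
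\end{equation}
This holds for every $y\in B_{4\rho}$. Hence, with $c=\fint_{B_{2\rho}}u$,
\[
\norm{u-c}_{2\rho}^2\le\fint_{B_{2\rho}}\fint_{B_{2\rho}}|u(x')-u(x)|^2\,dx'dx\le2^d\fint_{B_{4\rho}}\norm{u(\cdot+y)-u}_{2\rho}^2\,dy\le C\rho^2.
\]
Now \eqref{est.cacc} gives $\norm{\na u}_\rho\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.holder}]
\textbf{Step 1: Iteration.} Let $a$ be admissible and let $u$ be a solution in $B_1$. Fix $\rho\in(0,1/10]$ so small that $C_0\le\rho^{\alpha-1}$. By Lemmas \ref{lem.count} and \ref{lem.step},
\[
\norm{\na u}_{\rho^{k+1}}\le\rho^{\alpha-1}\norm{\na u}_{\rho^k}
\]
for all but at most $K=dN(\rho^d)$ integers $k\ge0$. For the remaining $k$, the same inequality holds trivially with the factor $\rho^{-d/2}$. Multiplying these inequalities, we get
\[
\norm{\na u}_{\rho^k}\le\rho^{-Kd/2}\rho^{k(\alpha-1)}\norm{\na u}_1\qquad\text{for all }k\ge0.
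\]
Therefore, with $C$ depending only on $d,\lambda,N$ and $\alpha$,
\begin{equation}\label{est.morrey}
\norm{\na u}_r\le Cr^{\alpha-1}\norm{\na u}_1\qquad\text{for }0<r\le1.
\end{equation}

\textbf{Step 2: Conclusion.} Let $x_0\in B_{1/2}$. By Lemma \ref{lem.adm}, we may apply \eqref{est.morrey} to $u_\e(x_0+\cdot/4)$. Combined with the Caccioppoli inequality in $B_{1/2}(x_0)$, this yields
\[
\Big(\fint_{B_r(x_0)}|\na u_\e|^2\Big)^{1/2}\le Cr^{\alpha-1}\norm{u_\e}_{L^2(B_1)}\qquad\text{for all }x_0\in B_{1/2},\ 0<r\le1/4.
\]
By Morrey's Dirichlet growth theorem \cite[Chapter III]{Gia83}, this bound on the energy implies \eqref{est.holder}.
\end{proof}

\begin{remark}
The bound \eqref{est.N} played no role; we only used that $N(\eta)$ is finite. Thus Theorem \ref{thm.holder} remains true if \eqref{smoothness} is replaced by any modulus of continuity.
\end{remark}

\section{Stable Lipschitz estimate}\label{sec.lip}

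In this section we prove Theorem \ref{thm.lip}. We assume \eqref{est.N}, and constants may depend on $d,n,\Lambda,L$ and $\gamma$. Two refinements are needed: the defects of the dyadic scales must be summable, and the constant in the one-step estimate must be close to $1$.

\subsection{A finer count}

\begin{lemma}\label{lem.sum}
There are numbers $\eta_k\in[2^{-k},1]$, $k\ge1$, such that $2^{-k}$ is $\eta_k$-good and
\[
\sum_{k\ge1}\eta_k^{1/(2d)}\le C.
\]
\end{lemma}

\begin{proof}
Fix $j\ge1$ and put $\eta=2^{-j}$. We claim that $2^{-k}$ fails to be $\eta$-good for at most $Cj^2$ integers $k\ge1$. Let $k_1<\cdots<k_m$ be such integers in one residue class modulo $j+1$, and put $r_i=2^{-k_i}$. Choose $y_i\in B_{r_i}$ such that
\[
\omega(y_i-z)>\eta\qquad\text{for all }z\in B_{\eta r_i}.
\]
The $2^m$ sums $\sum_{i\in I}y_i$, $I\subset\{1,\cdots,m\}$, all lie in $B_1$. If two index sets first differ at $i$, then the difference of their sums is $\pm(y_i-z)$ with
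\[
|z|\le\sum_{l>i}r_l<2\cdot2^{-j-1}r_i=\eta r_i.
\]
So $\omega>\eta$ on this difference, and no two of the sums lie in the same set of Definition \ref{def.adm}(ii). Hence $2^m\le N(2^{-j})$, and $m\le Cj$ by \eqref{est.N}. Since there are $j+1$ residue classes, the claim follows.

Every scale is $1$-good (take $z=y$). Set $\eta_k=2^{-j}$, where $j$ is the largest integer in $[0,k]$ such that $2^{-k}$ is $2^{-j}$-good. If $\eta_k=2^{-j}$, then either $k=j$ or $2^{-k}$ is not $2^{-j-1}$-good. By the claim, this happens for at most $C(j+1)^2$ values of $k$. Thus the sum is at most $C\sum_{j\ge0}(j+1)^22^{-j/(2d)}$.
\end{proof}

\subsection{Almost monotonicity of the energy}
We measure the energy with the tent function
\[
\vp(x)=d^d\prod_{i=1}^dT(d\,x_i),\qquad T(t)=(1-|t|)_+,\qquad\vp_r=r^{-d}\vp(\cdot/r).
\]
The function $\vp$ is Lipschitz, is supported in $B_1$, and satisfies $\vp\ge1$ in $B_{1/(2d)}$. The identity
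\[
\tfrac12T(t/2)=\tfrac14T(t-1)+\tfrac12T(t)+\tfrac14T(t+1)
\]
shows that $\vp_{2r}$ is a convex combination of the translates $\vp_r(\cdot-y)$ with $y\in\{-r/d,0,r/d\}^d\subset B_r$. For a solution $u$ in $B_1$, set
\[
F(r)=\int\vp_r|\na u|^2,\qquad M(r)=\sup_{r\le s\le1}\norm{\na u}_s.
\]

\begin{lemma}\label{lem.mono}
If $r\le2^{-6}$ is $\eta$-good and $r\le\eta\le1$, then
\[
F(r)\le F(2r)+C\eta^{1/(2d)}M(r)^2.
\]
\end{lemma}

\begin{proof}
Write $M=M(r)$. By the convex combination above, there is $y\in B_r$ with $\int\vp_r(\cdot-y)|\na u|^2\le F(2r)$. Choose $z\in B_{\eta r}$ such that $\tau=y-z$ satisfies $\omega(\tau)\le\eta$, and put $w=u(\cdot+\tau)-u$. Note that $|\tau|<2r$. A change of variables gives $\int\vp_r(\cdot-z)|\na u(\cdot+\tau)|^2\le F(2r)$. Therefore
\begin{equation}\label{est.F}
\begin{aligned}
F(r)-F(2r)&\le\int\big(\vp_r-\vp_r(\cdot-z)\big)|\na u|^2+\int\vp_r(\cdot-z)\big(|\na u|^2-|\na u(\cdot+\tau)|^2\big)\\
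&\le C\eta M^2+CM\norm{\na w}_{2r}.
\end{aligned}
\end{equation}
Here we used that both weights are supported in $B_{2r}$, are bounded by $Cr^{-d}$, and differ by at most $C\eta r^{-d}$.

To estimate $\na w$, let $R=4r\eta^{-1/d}$. Then $4r\le R\le4\sqrt r\le1/2$ and $\eta R\le4r$. Lemma \ref{lem.diff} gives $w=v+h$ with $\norm{v}_R\le CrM$ and $\norm{\na h}_R\le C\eta M$. We apply \eqref{est.morrey} with $\alpha=1/2$ to $v$ in $B_{R/2}$, followed by \eqref{est.cacc}, and use the trivial bound for $h$. This yields
\begin{align*}
\norm{\na v}_{2r}&\le C(R/r)^{1/2}R^{-1}\norm{v}_R\le C(r/R)^{1/2}M\le C\eta^{1/(2d)}M,\\
\norm{\na h}_{2r}&\le C(R/r)^{d/2}\eta M\le C\eta^{1/2}M.
\end{align*}
Inserting these bounds into \eqref{est.F} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lip}]
Let $u$ be a solution in $B_1$ and set
\[
G_k=\max\big\{\norm{\na u}_1^2,\,F(2^{-1}),\cdots,F(2^{-k})\big\}.
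\]
We first check that
\begin{equation}\label{est.MG}
M(2^{-k})^2\le CG_{k-1}\qquad\text{for }k\ge6.
\end{equation}
Let $2^{-k}\le s\le1$. If $s\ge1/(4d)$, then $\norm{\na u}_s\le C\norm{\na u}_1$. Otherwise choose $i$ with $2ds\le2^{-i}<4ds$. Then $1\le i\le k-1$ and $\vp_{2^{-i}}\ge(4ds)^{-d}$ in $B_s$, so $\norm{\na u}_s^2\le CF(2^{-i})$. This proves \eqref{est.MG}.

Let $\eta_k$ be given by Lemma \ref{lem.sum}. Lemma \ref{lem.mono} and \eqref{est.MG} imply
\[
G_k\le\big(1+C\eta_k^{1/(2d)}\big)G_{k-1}\qquad\text{for }k\ge6.
\]
The product of these factors is bounded by Lemma \ref{lem.sum}, and $G_5\le C\norm{\na u}_1^2$. Using \eqref{est.MG} once more, we obtain $\norm{\na u}_r\le C\norm{\na u}_1$ for all $0<r\le1$. This is \eqref{est.morrey} with $\alpha=1$. As in Step 2 of Section \ref{sec.holder}, it follows that
\[
\fint_{B_r(x_0)}|\na u_\e|^2\le C\norm{u_\e}_{L^2(B_1)}^2\qquad\text{for all }x_0\in B_{1/2},\ 0<r\le1/4.
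\]
The Lebesgue differentiation theorem finishes the proof.
\end{proof}

\section{Elliptic systems}\label{sec.sys}

Now let $u_\e$ take values in $\R^m$, and let $A$ act on $m\times d$ matrices $\xi$. In place of \eqref{ellipticity}, assume $A\xi\cdot\xi\ge\Lambda|\xi|^2$ and $|A|\le\Lambda^{-1}$, and take $a=A_\e$. The only scalar fact used above is \eqref{est.bdd}. The next lemma recovers it for admissible systems, so Theorems \ref{thm.holder} and \ref{thm.lip} hold for systems, with constants depending also on $m$. The lemma also shows that the De Giorgi--Moser estimate can be avoided in the scalar case.

\begin{lemma}
For admissible systems, \eqref{est.bdd} holds with $C$ depending only on $d,m,\lambda$ and $N$.
\end{lemma}

\begin{proof}
For $s\ge0$, let $(P_s)$ be the statement that
\[
\norm{v}_r\le C(R/r)^s\norm{v}_R\qquad\text{for }0<r\le R\le1,
\]
for all admissible $a$ and all solutions $v$ in $B_R$, with $C=C(d,m,\lambda,N,s)$. The statement $(P_{d/2})$ is trivial, and $(P_0)$ is our goal. It suffices to show that $(P_s)$ implies $(P_{s-1/2})$ whenever $s\ge1/2$.

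If we use $(P_s)$ instead of \eqref{est.bdd} in \eqref{est.key}, the right-hand side becomes $C\rho^{1-s}$. The conclusion of Lemma \ref{lem.step} then reads $\norm{\na u}_{\rho r}\le C_0\rho^{-s}\norm{\na u}_r$, with $C_0$ independent of $\rho$. Choose $\rho$ with $C_0\le\rho^{-1/4}$ and iterate as in Step 1 of Section \ref{sec.holder}, starting from $B_{1/2}$. Together with \eqref{est.cacc}, this gives, for every solution $v$ in $B_1$,
\[
\norm{\na v}_r\le Cr^{-s-1/4}\norm{v}_1\qquad\text{for }0<r\le1/2.
\]
By the Poincar\'e inequality, $\norm{v}_{r/2}\le\norm{v}_r+Cr\norm{\na v}_r$. Summing over dyadic radii, we find for $k\ge1$ that
\[
\norm{v}_{2^{-k}}\le C\Big(1+\sum_{i=1}^{k-1}2^{i(s-1/2)}2^{-i/4}\Big)\norm{v}_1\le C\,2^{k(s-1/2)}\norm{v}_1.
\]
After rescaling, this is $(P_{s-1/2})$.
\end{proof}

\end{document}
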